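\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Stab}{\operatorname{Stab}}

\title[Approximating free groups by micro-supported groups]
{Approximating free groups by markings of micro-supported groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{space of marked groups, girth, micro-supported, Rubin action, weakly branch group}

\begin{document}

\begin{abstract}
Let $G$ be a finitely generated group of orientation preserving homeomorphisms of the line that acts minimally and contains a nontrivial element of compact support. We show that for every $k$ at least the rank of $G$, the free group of rank $k$ is a limit of $k$-markings of $G$. This removes the hypotheses on germs and on self-similarity from a theorem of Lodha. We obtain the same conclusion for all finitely generated groups with a Rubin action, such as Thompson's groups $T$ and $V$, and for all finitely generated weakly branch groups. For an arbitrary finitely generated micro-supported group we prove it whenever $k$ exceeds the rank.
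\end{abstract}

\maketitle

\section{Introduction}

A \emph{$k$-marking} of a group $G$ is an ordered $k$-tuple that generates it. In the space $\mathcal{G}_k$ of marked groups, two points are close when their labelled Cayley graphs agree on a large ball. So the free group $\F_k$, with its standard marking, is a limit of $k$-markings of $G$ exactly when $G$ has generating $k$-tuples of arbitrarily large girth. The smallest value of $k$ for which this can happen is the \emph{rank} of $G$, the least size of a generating set.

For Thompson's group $F$ this was proved by Akhmedov, Stein and Taback \cite{AST} for $k\geq 3$, and by Brin \cite{Brin} for $k=2$. Lodha \cite{Lodha} proved it, with $k$ equal to the rank, for the class $\mathcal{C}$ of finitely generated groups $G<\Homeo^+(\R)$ with the following properties.
\begin{enumerate}
\item Every orbit is dense.
\item Both groups of germs at infinity are conjugate into the affine group.
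\item Some $f\in G$ is trivial near $-\infty$ and has no fixed point near $+\infty$, and some $g\in G$ has the opposite behaviour.
\item For some compact interval, the elements supported in it form a finitely generated group.
\end{enumerate}
We show that (2) and (4) can be deleted and that (3) can be weakened. Following Olshanskii and Sapir \cite{OS}, call $G$ \emph{$k$-free-like} if it has $k$-markings of arbitrarily large girth whose Cheeger constants are bounded away from $0$.

\begin{thm}\label{line}
Let $G<\Homeo^+(\R)$ be finitely generated, act minimally, and contain a nontrivial element of compact support. Let $k$ be at least the rank of $G$. Then $\F_k$ is a limit of $k$-markings of $G$. Moreover, $G$ is $k$-free-like if and only if it is nonamenable.
\end{thm}

Conditions (1) and (3) imply these hypotheses: after conjugating $f$ so that $g$ moves the infimum of its support, $[f,g]$ is nontrivial and compactly supported. The hypotheses also pass to every finitely generated overgroup in $\Homeo^+(\R)$. The compactly supported element cannot be traded for the absence of laws, or even for a nonabelian free subgroup (Section \ref{example}). For groups in $\mathcal{C}$, the last assertion can also be extracted from the construction in \cite{Lodha}. It shows that $F$ is $2$-free-like if $F$ is nonamenable, as announced in \cite{OpenAI}; we do not use that announcement.

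The method is not confined to the line. Let $X$ be a nonempty Hausdorff space and $G<\Homeo(X)$. For open $U\subset X$, let $G_U$ be the group of elements of $G$ that fix $X\setminus U$ pointwise. The group $G$ is \emph{micro-supported} if $G_U\neq 1$ for every nonempty open $U$. The action is a \emph{Rubin action} \cite{BEM} if $X$ is locally compact without isolated points and, whenever $p\in U$, the closure of $p\cdot G_U$ contains a neighbourhood of $p$. A \emph{weakly branch group} is a level-transitive group of automorphisms of a locally finite rooted tree that acts faithfully on the boundary and is micro-supported there.

\begin{thm}\label{rubin}
Let $G$ be a finitely generated group that admits a Rubin action or is weakly branch. Then $\F_k$ is a limit of $k$-markings of $G$ for every $k$ at least the rank of $G$.
\end{thm}

This applies to Thompson's groups $T$ and $V$, the Brin--Thompson groups $nV$, the commutator subgroups of topological full groups of infinite minimal subshifts, and the Grigorchuk, Gupta--Sidki and Basilica groups. With one more generator, no dynamical hypothesis beyond micro-support is needed.

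\begin{thm}\label{general}
Let $G$ be a finitely generated micro-supported group. Then $\F_k$ is a limit of $k$-markings of $G$ for every $k$ greater than the rank of $G$.
\end{thm}

The range of $k$ in Theorems \ref{line} and \ref{rubin} is optimal. In Theorem \ref{general} one value is missing: we have not been able to decide whether $k$ may equal the rank for every micro-supported group.

Apart from \cite{Brin,Lodha}, the closest earlier work is that of Bartholdi and Erschler \cite{BE}. They adapted Ab\'ert's criterion for the absence of laws \cite{Abert} to generating sets, and showed that $\F_3$ is a limit of markings of the first Grigorchuk group. Unbounded girth is also known for finitely generated nonsolvable subgroups of $\mathrm{PL}^+[0,1]$ \cite{Akhmedov} and for finitely generated groups without mixed identities \cite{HO}. The recent general criteria of \cite{ABGM,Mishra} use at least one generator more than the rank, and \cite{ABGM} asks when such bounds can be lowered to the rank.

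As in \cite{Lodha}, we multiply the generators by elements of small support, and the difficulty is to show that the new tuple still generates. We make these modifications one at a time, following Ab\'ert's induction. A single modification of very small support behaves like a lamp in a wreath product with lamp group $\Z$. Computations in that wreath product take the place of the finitely generated subgroup in condition (4).

\section{Preliminaries}

Groups act on the right, $g^h=h^{-1}gh$, $[g,h]=g^{-1}g^h$, and longer commutators are left-normed. Neighbourhoods are open. We write $\Supp(g)$ for the set of points moved by $g$, and $\Stab(x)$ for the stabiliser of a point $x$.

If $G$ is micro-supported, then every $G_U$ has trivial centre. Indeed, a nontrivial $g\in G_U$ moves some nonempty open $I\subset U$ off itself, and then commutes with no nontrivial element of $G_I$. In particular $G$ has rank at least $2$.

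A \emph{letter} is a basis element of $\F_k$ or the inverse of one. For a word $v=y_1\cdots y_m$, not necessarily reduced, we write $v_j=y_1\cdots y_j$, and $v(S)$ for its value on a $k$-tuple $S$. The \emph{trajectory} of a set $A$ under $(v,S)$ is $\bigcup_{j=0}^m A\cdot v_j(S)$. The following reduction is from \cite{OS}.

\begin{lem}\label{oneword}
Let $k\geq 2$. Suppose that for every nontrivial $w\in\F_k$ there is a $k$-marking $S$ of $G$ with $w(S)\neq 1$. Then $\F_k$ is a limit of such markings.
\end{lem}

\begin{proof}
Finitely many nontrivial normal subgroups of $\F_k$ have nontrivial intersection. So some $w\neq 1$ lies in the normal closure of each nontrivial word of length at most $n$. If $w(S)\neq1$, then none of these words vanishes on $S$.
\end{proof}

A point $x$ is \emph{regular} if every element of $\Stab(x)$ fixes a neighbourhood of $x$ pointwise. If $G$ is countable and $X$ is locally compact, then the regular points form an invariant dense $G_\delta$ set, by Baire's theorem.

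Let $\Omega=x\cdot G$ and let $\Phi$ be a group. We regard $\Phi\wr_\Omega G=(\bigoplus_\Omega\Phi)\rtimes G$ as a quotient of $G*\Phi$, identifying $\Phi$ with the summand at $x$.

\begin{lem}\label{transfer}
Let $x$ be regular, and let $R$ be a finite subset of the kernel of $G*\Phi\to\Phi\wr_\Omega G$. Then $x$ has a neighbourhood $U$ such that $R$ is killed by every homomorphism $G*\Phi\to G$ that is the identity on $G$ and maps $\Phi$ into $G_U$.
\end{lem}

\begin{proof}
The kernel is normally generated by the elements $[a,g]$ with $g\in\Stab(x)$ and $[a,b^g]$ with $g\notin\Stab(x)$, where $a,b\in\Phi$. Finitely many of them suffice to express $R$. Choose $U$ to be fixed pointwise by each $g$ of the first kind that occurs, and moved off itself by each $g$ of the second kind.
\end{proof}

\section{Surgeries on markings}

Let $S$ be a $k$-tuple, $y$ a letter and $\lambda$ a group element. The \emph{surgery} $S[y,\lambda]$ is the tuple obtained by replacing $y(S)$ with $\lambda\, y(S)$. So $y^{-1}$ now takes the value $y(S)^{-1}\lambda^{-1}$, and the other letters keep their values. We shall often use two observations.
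\begin{itemize}
\item If $S$ generates $G$, $\lambda\in G$ and $\lambda\in\langle S[y,\lambda]\rangle$, then $S[y,\lambda]$ generates $G$.
\item If $\Supp(\lambda)$ misses the trajectory of $A$ under $(v,S)$, then the surgery changes neither this trajectory nor the restriction of $v(S)$ to $A$.
\end{itemize}

Let $U$ be a nonempty open set. We say that $(U,y)$ is \emph{cyclic} for $S$ if there is a word $u$ that begins with $y$ and does not end with $y^{-1}$, such that $u(S)$ fixes $U$ pointwise and $U\cdot u_j(S)\cap U=\emptyset$ for $0<j<|u|$. The next lemma is a version of the argument in \cite{Abert}.

\begin{lem}\label{scheme}
Let $G<\Homeo(X)$ with $X$ Hausdorff, and let $w$ be a reduced word of length $n\geq1$. Let $\mathcal{S}_0,\dots,\mathcal{S}_n$ be sets of $k$-tuples in $G$, let $S_0\in\mathcal{S}_0$, and let $Z$ be the trajectory of a nonempty open set $O$ under $(w,S_0)$. Assume that whenever $t<n$, $S\in\mathcal{S}_t$, $U\subset Z$ and $(U,y)$ is cyclic for $S$, there is a nontrivial $\lambda\in G_U$ with $S[y,\lambda]\in\mathcal{S}_{t+1}$. Then $w(S)\neq1$ for some $S\in\bigcup_t\mathcal{S}_t$.
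\end{lem}

\begin{proof}
Write $w=y_1\cdots y_n$. After shrinking $O$, any two of the sets $O_l=O\cdot w_l(S_0)$ are equal or disjoint. By induction on $j\le n$ we find $t\leq j$, $S\in\mathcal{S}_t$ and $p\in O$ such that $O\cdot w_l(S)=O_l$ for all $l\le n$, and the points $p\cdot w_0(S),\dots,p\cdot w_j(S)$ are distinct. The case $j=0$ is trivial and the case $j=n$ proves the lemma.

Suppose that we have these for some $j<n$. Choose a neighbourhood $P\subset O$ of $p$ such that the sets $P_l=P\cdot w_l(S)$, $l\leq j$, are pairwise disjoint. If some point of $P$ has distinct images under $w_0(S),\dots,w_{j+1}(S)$, we keep $S$. Otherwise $P$ is covered by the finitely many closed sets on which $w_{j+1}(S)$ agrees with some $w_l(S)$, $l\leq j$. After shrinking $P$ we may assume that $w_{j+1}(S)=w_l(S)$ on $P$ for a single $l$.

Put $U=P_j$ and $y=y_{j+1}$. The word $y_{j+1}y_{l+1}\cdots y_j$ shows that $(U,y)$ is cyclic. Let $S'=S[y,\lambda]$ be given by the hypothesis. Since $\lambda$ is supported in $O_j$, it preserves every $O_m$, and so $O\cdot w_m(S')=O_m$ for all $m$. For $1\le m\leq j$, the elements $y_m(S')$ and $y_m(S)$ agree on $P_{m-1}$. Indeed, a difference would require $y_m=y$ and $m-1=j$, or $y_m=y^{-1}$ and $m=j$, and the latter is excluded because $w$ is reduced. Choose $p'\in P$ such that $\lambda$ moves $p'\cdot w_j(S)$. Then $p'\cdot w_{j+1}(S')$ lies in $P_l$ and differs from $p'\cdot w_l(S')$. This completes the induction.
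\end{proof}

Taking for $\mathcal{S}_t$ the set of all tuples in $G_U$, acting on $U$, we recover a known fact.

\begin{cor}[{\cite{Abert}}]\label{nolaw}
If $G$ is micro-supported and $U$ is open and nonempty, then $G_U$ satisfies no law.
\end{cor}

We shall also perform surgeries in $\Z\wr_\Omega G=\Z[\Omega]\rtimes G$. We identify each point of $\Omega$ with a basis element of the right $G$-module $\Z[\Omega]$. Let $\mu\in\Z[\Omega]$ and $\widehat S=S[y,\mu]$. For a word $v=y_1\cdots y_m$ we have $v(\widehat S)=c(v)\,v(S)$, where $c(v)\in\Z[\Omega]$ has coefficients
\begin{equation}\label{cocycle}
c(v)(p)=\sum_{j:\,y_j=y}\mu\bigl(p\cdot v_{j-1}(S)\bigr)-\sum_{j:\,y_j=y^{-1}}\mu\bigl(p\cdot v_j(S)\bigr).
\end{equation}

\section{Markings on groups acting on the line}

We first prove a statement that will also be needed for Rubin actions. Its use of commutators to remove a distant error is modelled on \cite{Lodha}.

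\begin{prop}\label{escape}
Let $X$ be locally compact Hausdorff, and let $G<\Homeo(X)$ be finitely generated and micro-supported. Let $Y$ be a noncompact invariant open set on which $G$ acts minimally. Suppose that there are a nonempty open set $C$ with compact closure in $Y$, a point $\xi\in Y$ and a finite set $A\subset G$ such that:
\begin{enumerate}
\item $C\cdot h\subset C$ for each $h\in A$;
\item every neighbourhood of $\xi$ contains $C\cdot h$ for some product $h$ of elements of $A$.
\end{enumerate}
Let $S_0$ be a $k$-marking of $G$, let $1\neq w\in\F_k$, and let $L\subset Y$ be compact. Then there is a $k$-marking $S$ with $w(S)\neq1$, obtained from $S_0$ by finitely many surgeries whose supports are relatively compact and disjoint from $L$.
\end{prop}

\begin{proof}
Let $n=|w|$. Define the derived words by $\delta_0(g)=g$ and
\[\delta_{m+1}(g_1,\dots,g_{2^{m+1}})=\delta_m([g_1,g_2],[g_3,g_4],\dots).\]
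By Corollary \ref{nolaw}, there are $\alpha_1,\dots,\alpha_{2^n}\in G_C$ on which $\delta_n$ does not vanish. Write these elements, and those of $A$, as words in $S_0$. Let $K\subset Y$ be a compact set that contains $L$ and the trajectories of $C$ under these words. As $Y$ is noncompact, there is a nonempty open $O\subset Y$ whose trajectory $Z$ under $(w,S_0)$ misses $K$.

Call a word $v$ \emph{safe} for $S$ if the trajectory of $C$ under $(v,S)$ lies in $K$. A surgery supported in $Z$ keeps a safe word safe and does not change its action on $C$. Let $\mathcal{S}_t$ consist of the markings $S$ of $G$ such that:
\begin{enumerate}
\item[(a)] $S$ is obtained from $S_0$ by $t$ surgeries with relatively compact supports in $Z$;
\item[(b)] there are safe words $\omega_1,\dots,\omega_{2^{n-t}}$ whose values on $S$ lie in $G_C$ and satisfy $\delta_{n-t}(\omega_1(S),\omega_2(S),\dots)\neq1$.
\end{enumerate}
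Then $S_0\in\mathcal{S}_0$. For $S\in\mathcal{S}_t$, every product of elements of $A$ agrees on $C$ with the value of a safe word. We verify the hypothesis of Lemma \ref{scheme}. Let $t<n$ and $S\in\mathcal{S}_t$, let $U\subset Z$ be open and nonempty, and let $y$ be a letter.

Choose a regular point $x\in U$, and let $\widehat S=S[y,x]$ in $\Z\wr_\Omega G$, where $\Omega=x\cdot G$. Since $x\notin K$, formula \eqref{cocycle} shows that each $c(\omega_i)$ vanishes on $C$. So these elements commute with $G_C$, as well as with one another. Hence the words $\omega_i'=[\omega_{2i-1},\omega_{2i}]$ satisfy $\omega_i'(\widehat S)=\omega_i'(S)$. By Lemma \ref{transfer} there is a neighbourhood $U'\subset U$ of $x$ with
\[\omega_i'(S[y,\lambda])=\omega_i'(S)\qquad\text{for all $i$ and all }\lambda\in G_{U'}.\]
The words $\omega_i'$ are safe, so they witness (b) for every such $S[y,\lambda]$. Also, the element $z=\omega_1'(S)\in G_C$ is nontrivial and belongs to $\langle S[y,\lambda]\rangle$ for every $\lambda\in G_{U'}$.

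By minimality there is a shortest word $v$ with $\xi\cdot v(S)\in U'$. Choose a neighbourhood $N$ of $\xi$ such that $N\cdot v(S)$ lies in $U'$ and misses $N\cdot v_j(S)$ for all $j<|v|$. Choose a safe word $h$ with $C\cdot h(S)\subset N$. Put
\[g=(hv)(S),\qquad \lambda=z^g,\qquad S'=S[y,\lambda].\]
Then $\lambda\neq1$, and its support is relatively compact and lies in $N\cdot v(S)\subset U'$. The trajectory of $C$ under $(hv,S)$ meets this support only at the last step. So the restriction of $(hv)(S')$ to $C$ is that of $g$ or that of $g\lambda^{-1}$. In either case $z^{(hv)(S')}=\lambda$. Thus $\lambda\in\langle S'\rangle$ and $S'\in\mathcal{S}_{t+1}$.
\end{proof}

The next lemma is well known (see \cite{BMRT}). We include the short proof.

\begin{lem}\label{proximal}
Suppose that $G<\Homeo^+(\R)$ acts minimally and contains a compactly supported $z\neq1$. Then every compact interval can be mapped into every nonempty open set by an element of $G$. In particular, $G$ is micro-supported.
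\end{lem}

\begin{proof}
Call an interval \emph{contractible} if it can be mapped into every nonempty open set. Powers of $z$ push a compact subinterval of a component of $\Supp(z)$ towards an endpoint, whose orbit is dense. So such subintervals are contractible, and by minimality every point has a contractible neighbourhood.

Let $\varphi(x)\in(x,\infty]$ be the supremum of the $x'$ for which $[x,x']$ is contractible. The map $\varphi$ is nondecreasing and equivariant. If it is infinite somewhere, then it is infinite on a half-line, hence everywhere, and we are done. Suppose that it is finite. Choose $x\in\Supp(z)$ so close to $\sup\Supp(z)$ that $\varphi(x)>\sup\Supp(z)$. Then $\varphi(x\cdot z)=\varphi(x)$, so $\varphi$ is constant on a nontrivial interval. By minimality it is locally constant, hence constant. This contradicts the inequality $\varphi(x')>x'$ for large $x'$.
\end{proof}

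\begin{proof}[Proof of Theorem \ref{line}]
Let $C=(0,1)$. By Lemma \ref{proximal} there are $h_1,h_2\in G$ that map $C$ onto disjoint subintervals of $C$. The images of $C$ under the $2^m$ positive words of length $m$ in $h_1,h_2$ are pairwise disjoint, so one of them has length at most $2^{-m}$. Let $\xi$ be an accumulation point of these short intervals. Proposition \ref{escape} applies with $Y=\R$ and $A=\{h_1,h_2\}$, and Lemma \ref{oneword} gives the first assertion.

An amenable group has Cheeger constant $0$ for every marking, so it is not $k$-free-like. For the converse we use a standard comparison, as in \cite{ABLRSV,OS}. Put
\[\beta(G,S)=\inf_\nu\sum_{s\in S}\|\nu s-\nu\|_1,\]
where $\nu$ ranges over the finitely supported probability measures on $G$. This is positive if $G$ is nonamenable, and it is at most $2k$ times the Cheeger constant. Suppose that $T$ is a tuple of $m$ words of length at most $\ell$ in $S$, and that $(Q,\overline T)$ is a marked quotient of $(\langle T\rangle,T)$. Decomposing $\nu$ over the cosets of $\langle T\rangle$ and pushing forward gives
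\begin{equation}\label{beta}
\beta(Q,\overline T)\leq m\ell\,\beta(G,S).
\end{equation}

Let $G$ be nonamenable, let $G_c$ be its normal subgroup of compactly supported elements, and fix a $k$-marking $S_0$. The markings given by Proposition \ref{escape} have the same image as $S_0$ in $G/G_c$. If this quotient is nonamenable, then \eqref{beta} finishes the proof. Otherwise $G_c$ contains a finitely generated nonamenable subgroup $Q$, supported in a compact interval $J$. Write generators of $Q$ as words in $S_0$, and let $L$ contain the trajectories of $J$ under these words. On each marking given by Proposition \ref{escape}, the values of the same words preserve $J$ and restrict there to the generators of $Q$. So \eqref{beta} again gives a uniform lower bound.
\end{proof}

\section{Markings on Rubin groups and weakly branch groups}

In this section $X$ is locally compact Hausdorff, $G<\Homeo(X)$ is finitely generated, and $G_V$ has no fixed point in $V$ for any open $V$. This holds for Rubin actions. It also holds for weakly branch groups: if $D$ is the set of ends below a vertex, then the fixed set of $G_D$ in $D$ is closed, proper, and invariant under the stabiliser of the vertex, which acts minimally on $D$. Note that $x\cdot G_V$ is infinite for $x\in V$, since otherwise a smaller neighbourhood would isolate $x$ in this orbit.

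For a regular point $x$ and a neighbourhood $V$ of $x$, define the \emph{block}
\[\Delta(x,V)=x\cdot\langle\Stab(x),G_V\rangle.\]
Any two of its translates are equal or disjoint, so an element that fixes one point of a translate preserves that translate. Therefore:
\begin{equation}\label{block}
\text{$G_W$ preserves every translate of a block that is not contained in $W$.}
\end{equation}

In the next three lemmas, $S$ is a marking of $G$, the pair $(U,y)$ is cyclic for $S$, the point $x\in U$ is regular, and $\Omega=x\cdot G$.

\begin{lem}\label{differences}
Let $\mu\in\Z[\Omega]$ be supported in $U$, with $\mu(x)=1$. Then $x$ has a neighbourhood $V\subset U$ such that $\langle S[y,\mu]\rangle$ contains $x-p$ for every $p\in\Delta(x,V)$.
\end{lem}

\begin{proof}
Let $\widehat S=S[y,\mu]$ and $M=\langle\widehat S\rangle\cap\Z[\Omega]$. This is a $G$-submodule, because $\langle\widehat S\rangle$ maps onto $G$. Let $u$ witness that $(U,y)$ is cyclic, and put $g=u(S)$. By \eqref{cocycle}, $c(u)$ agrees with $\mu$ on $U$.

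Let $q\in G_U$, and choose a word $v$ with $v(S)=q^{-1}$. As $g$ fixes $U$ pointwise, it commutes with $q$. So $M$ contains
\[(uvu^{-1}v^{-1})(\widehat S)=c(u)(1-q)-c(v)(1-g^{-1})=\mu(1-q)-c(v)(1-g^{-1}).\]
The last term is supported outside $U$, so it is annihilated by $1-q'$ for $q'\in G_U$. Hence
\[\mu(1-q)(1-q')\in M\qquad\text{for all }q,q'\in G_U.\]
Choose $q\in G_U$ that moves $x$ and fixes the other points in the support of $\mu$. Then $\mu(1-q)=x-x\cdot q$. Let $V\subset U$ be a neighbourhood of $x$ that misses $x\cdot q$. For $q'\in G_V$ we obtain $x-x\cdot q'\in M$. The elements $h$ with $x-x\cdot h\in M$ form a subgroup, and it contains $\Stab(x)$ and $G_V$.
\end{proof}

Call a regular point $x$ \emph{thin} if each of its neighbourhoods contains some block $\Delta(x,V)$.

\begin{lem}\label{notthin}
If $x$ is not thin, then $S[y,\lambda]$ generates $G$ for some nontrivial $\lambda\in G_U$.
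\end{lem}

\begin{proof}
Let $V_0\subset U$ be a neighbourhood of $x$ that contains no block $\Delta(x,V)$, and let $q\in G_{V_0}$ move $x$. By \eqref{block}, $x\cdot q$ lies in every $\Delta(x,V)$. Applying Lemma \ref{differences} to $\mu=x-x\cdot q$, we get $\mu\in\langle S[y,\mu]\rangle$. By Lemma \ref{transfer}, for every $\alpha$ supported in a sufficiently small neighbourhood of $x$, the element $\lambda=\alpha(\alpha^q)^{-1}$ lies in $\langle S[y,\lambda]\rangle$. If the neighbourhood lies in $V_0$ and is moved off itself by $q$, and if $\alpha\neq1$, then $1\neq\lambda\in G_U$.
\end{proof}

Call a regular point $x$ \emph{tame} if any three distinct points of its orbit have neighbourhoods $U_1,U_2,U_3$ for which there are neighbourhoods $B\subset D$ of $x$ such that:
\begin{enumerate}
\item each translate of $D$ meets at most one $U_i$;
\item $G_B$ preserves each translate of $D$.
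\end{enumerate}

\begin{lem}\label{tame}
If $x$ is tame, then $S[y,\lambda]$ generates $G$ for some nontrivial $\lambda\in G_U$.
\end{lem}

\begin{proof}
Let $V$ be given by Lemma \ref{differences} for $\mu=x$. Choose $q_1,q_2,q_3\in G_V$ such that the points $x\cdot q_i$ are distinct, and take $U_i,B,D$ for these points. Write $f=y(S)$ and $H_\lambda=\langle S[y,\lambda]\rangle$. By Lemma \ref{transfer}, there is a neighbourhood $U'\subset U\cap B$ of $x$ such that $U'\cdot q_i\subset U_i$ and $\lambda^{q_i}\lambda^{-1}\in H_\lambda$ for all $\lambda\in G_{U'}$. So
\[\lambda^{q_i}f\in H_\lambda\qquad(i=1,2,3,\ \lambda\in G_{U'}).\]
Let $N$ be the normal closure of $G_B$ in $G$. It preserves each translate of $D$.

\medskip
{\bf Claim}: Let $\alpha\in G_{U'}$ and let $D'$ be a translate of $D$. For every $\lambda\in G_{U'}$ there is an $\widetilde\alpha\in H_\lambda\cap N$ that agrees with $\alpha$ on $D\cup D'$. Its support lies in a finite union of translates of $D$ that does not depend on $\lambda$.
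\medskip

Write $\alpha=v(S)$ with $v=y_1\cdots y_m$, and put $E=D\cup D'$. Each translate of $E$ misses some $U_i$. If $y_j=y$, choose $U_i$ disjoint from $E\cdot v_{j-1}(S)$ and replace this occurrence of $f$ by $\lambda^{q_i}f$. If $y_j=y^{-1}$, choose $U_i$ disjoint from $E\cdot v_j(S)$ and replace this occurrence of $f^{-1}$ by $(\lambda^{q_i}f)^{-1}$. The resulting product $\widetilde\alpha$ lies in $H_\lambda$ and agrees with $\alpha$ on $E$. Moreover, $\widetilde\alpha\alpha^{-1}$ is a product of conjugates of $\lambda^{\pm1}$ by elements that do not depend on $\lambda$. The claim follows.

Apply the claim to some nontrivial $\alpha_0\in G_{U'}$, with $D'=D$. This gives translates $D_1,\dots,D_m$ of $D$ such that $\Supp(\widetilde\alpha_0)\subset D\cup D_1\cup\dots\cup D_m$ for every $\lambda$. Since $G_{U'}$ has trivial centre, there are $\alpha_1,\dots,\alpha_m\in G_{U'}$ with
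\[\lambda:=[\alpha_0,\alpha_1,\dots,\alpha_m]\neq1.\]
For this $\lambda$, let $\widetilde\alpha_j$ be given by the claim with $D'=D_j$, for $1\le j\le m$. The elements $\widetilde\alpha_0,\dots,\widetilde\alpha_m$ preserve $D$ and every $D_j$. Their commutator $[\widetilde\alpha_0,\dots,\widetilde\alpha_m]$ agrees with $\lambda$ on $D$. It is trivial on $D_j\setminus D$ because $\widetilde\alpha_j$ is, and it is trivial outside $D\cup\bigcup_jD_j$ because $\widetilde\alpha_0$ is. So it equals $\lambda$, and $\lambda\in H_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rubin}]
Suppose that $Y$ is a nonempty invariant open set in which every thin point is tame. Then Lemmas \ref{notthin} and \ref{tame} verify the hypothesis of Lemma \ref{scheme}, with $O=Y$ and with each $\mathcal{S}_t$ the set of all $k$-markings of $G$. So the conclusion follows from Lemma \ref{oneword}.

For a weakly branch group every regular point is tame: take for $B=D$ and the $U_i$ the sets of ends below the appropriate vertices of a sufficiently deep level. This settles that case.

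Now consider a Rubin action. For $W$ open and $p\in W$, put $C_W(p)=W\cap\overline{p\cdot G_W}$. If $p'\in C_W(p)$, then $\overline{p'\cdot G_W}$ lies in $\overline{p\cdot G_W}$ and contains a neighbourhood of $p'$. This neighbourhood meets $p\cdot G_W$, so the two closures are equal. Thus $C_W(p)$ is open and $G_W$ acts minimally on it. In particular, any orbit closure $Y$ of $G$ is open and minimal. We fix one, and use only blocks in $Y$.

Let $D$ be the closure of a translate of a block. By \eqref{block}:
\begin{equation}\label{absorb}
\text{if $D\not\subset\overline W$, then $D$ is $G_W$-invariant and contains each $C_W(p)$ that it meets.}
\end{equation}
Since $D$ has more than one point, every $p$ has a neighbourhood $W$ with $D\not\subset\overline W$. So $D$ is open. We distinguish two cases.

\medskip
{\bf Case 1}: Some block has compact closure $D$, and $D\cdot h\subsetneq D$ for some $h\in G$.

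The compact open sets $D\cdot h^n$, $n\in\Z$, are strictly decreasing. Let $D_\infty$ be their intersection, which is nonempty. Suppose that it has at least two points. Then each $p\in D_\infty$ has a neighbourhood $W$ with $D_\infty\not\subset\overline W$, and \eqref{absorb} gives $C_W(p)\subset D_\infty$. So $D_\infty$ is open, and by compactness it equals $D\cdot h^n$ for all large $n$, which is impossible. Hence $D_\infty$ is a single point $\xi$, and every neighbourhood of $\xi$ contains some $D\cdot h^n$ with $n>0$.

Suppose next that $Y$ is compact. Cover it by finitely many sets $C_W(p)$ with $p\in Y$ and $D\not\subset\overline W$. By \eqref{absorb}, each $D\cdot h^{-n}$ with $n\geq0$ is a union of some of them. This is impossible, since the sets $D\cdot h^{-n}$ are distinct. So $Y$ is noncompact. Proposition \ref{escape} applies with $C=D$ and $A=\{h\}$, and Lemma \ref{oneword} gives the conclusion.

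\medskip
{\bf Case 2}: There is no such block.

We show that every thin point $x\in Y$ is tame. Let $x_i=x\cdot g_i$, $i=1,2,3$, be distinct, with neighbourhoods $W_i$ whose closures are pairwise disjoint. Since $x$ is thin, there is a block $\Delta(x,V)$ with compact closure $D$ such that
\[U_i:=D\cdot g_i\subsetneq C_{W_i}(x_i)\qquad(i=1,2,3).\]
Suppose that $D\cdot g$ meets $U_i$ and $U_j$ with $i\neq j$. By \eqref{absorb} it contains $C_{W_i}(x_i)$, so $D\cdot g_ig^{-1}\subsetneq D$, contrary to our assumption. Next, choose a neighbourhood $B$ of $x$ with $\overline B\subsetneq D$. By our assumption no translate of $D$ lies in $\overline B$, so $G_B$ preserves all of them. Thus $x$ is tame, and the first paragraph of the proof applies.
\end{proof}

\section{Markings with an additional generator}

A redundant generator can store the generators of a lamp group at distant points, from where they are extracted by commutators. This device goes back to the embedding theorem of B.~H.~Neumann and H.~Neumann \cite{NN}.

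\begin{proof}[Proof of Theorem \ref{general}]
We first reduce to the case of a compact metrizable space. Let $r(g)$ be the interior of the closure of $\Supp(g)$. The sets $r(g)$ generate a countable invariant subalgebra $\mathcal{A}$ of the Boolean algebra of regular open sets. If $g$ moves a nonempty open set $I$ off itself and $1\neq h\in G_I$, then $g$ moves $r(h)$ off itself. So $G$ acts faithfully on $\mathcal{A}$. For $A\in\mathcal{A}$, the group $G_A$ fixes every member of $\mathcal{A}$ disjoint from $A$. So the action on the Stone space of $\mathcal{A}$ is micro-supported, and we replace $X$ by this space.

For each open $V$, the points of $V$ fixed by $G_V$ form a nowhere dense set. By Baire's theorem there is an orbit $\Omega=x\cdot G$ of regular points such that each $p\in\Omega$ is moved by $G_V$ for every neighbourhood $V$ of $p$. Consequently $p\cdot\Stab(p')$ is infinite whenever $p,p'\in\Omega$ are distinct.

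Let $S_0=(f_1,\dots,f_k)$ be a marking with $f_k=1$, and let $w$ be a reduced word of length $n\geq1$. By Lemma \ref{oneword}, it suffices to find a marking on which $w$ does not vanish, and we may assume that $w(S_0)=1$. Consider the Schreier graph on $\Omega$, with an edge $(p,i)$ from $p$ to $p\cdot f_i$. The word $w$ traces a reduced closed path at $x$, with at most $n$ vertices. Let $E$ be its set of edges. The graph is infinite, connected and locally finite, so there are distinct vertices $x_1$ and $x_2=x_1\cdot f_l$ off this path. Here $l<k$.

Let $\Phi$ be free on $a,b$. Choose elements $\varphi_e$, $e\in E$, that freely generate a free subgroup of the term $\gamma_{n+2}(\Phi)$ of the lower central series. Define $m_1,\dots,m_k\in\bigoplus_\Omega\Phi$ by
\[m_i(p)=\varphi_{(p,i)}\ \text{ for }(p,i)\in E,\qquad m_k(x_1)=a,\qquad m_k(x_2)=b,\]
with all other coordinates trivial. Let $\widehat S=(m_1f_1,\dots,m_kf_k)$ and $H=\langle\widehat S\rangle<\Phi\wr_\Omega G$. The element $w(\widehat S)$ lies in $\bigoplus_\Omega\Phi$. Its coordinate $\omega$ at $x$ is the product of the $\varphi_e^{\pm1}$ along the path, so $\omega\neq1$.

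\medskip
{\bf Claim}: $H$ contains $\bigoplus_\Omega\gamma_{n+2}(\Phi)$.
\medskip

Let $M=H\cap\bigoplus_\Omega\Phi$, and let $\pi\colon M\to\Phi$ be the coordinate at $x_1$. Conjugation by an element of $H$ lying over $g\in G$ carries the coordinate at $p$ to $p\cdot g$, up to conjugacy in $\Phi$. The elements $z_a=m_k$ and $z_b=(m_lf_l)m_k(m_lf_l)^{-1}$ of $M$ have at most $n+2$ nontrivial coordinates each. Since $m_l(x_1)=1$, we have $\pi(z_a)=a$ and $\pi(z_b)=b$. So $\pi$ is onto.

For $p\neq x_1$, let $M_p$ be the normal subgroup of $M$ of elements that are trivial at $p$. As $p\cdot\Stab(x_1)$ is infinite, conjugating $z_a,z_b$ by a lift of a suitable element of $\Stab(x_1)$ puts them in $M_p$. So the normal subgroup $\pi(M_p)$ contains conjugates of $a$ and $b$, and equals $\Phi$.

Let $\Lambda\trianglelefteq\Phi$ be the image under $\pi$ of the elements of $M$ supported in $\{x_1\}$. Choose $p_1,\dots,p_{n+1}\neq x_1$ so as to include all the other points in the support of $z_a$. For $z_j\in M_{p_j}$, the commutator $[z_a,z_1,\dots,z_{n+1}]$ is supported in $\{x_1\}$. So $\Lambda$ contains $[a,\psi_1,\dots,\psi_{n+1}]$ for all $\psi_j\in\Phi$, and the same holds with $b$ in place of $a$. Hence $\Phi/\Lambda$ is nilpotent of class at most $n+1$, that is, $\gamma_{n+2}(\Phi)\subset\Lambda$. The claim follows by conjugation.

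By the claim, $m_i\in H$ for $i<k$, so each of $f_1,\dots,f_{k-1}$ is a word in $\widehat S$. Also $w(\widehat S)=\omega\prod_j\psi_j^{g_j}$ for finitely many $\psi_j\in\Phi$ and $g_j\notin\Stab(x)$. Lift the $m_i$ to $G*\Phi$, and apply Lemma \ref{transfer} to these identities. We may assume that each $g_j$ moves the resulting neighbourhood $U$ off itself. By Corollary \ref{nolaw}, there is a homomorphism $\theta\colon\Phi\to G_U$ with $\theta(\omega)\neq1$. It carries $\widehat S$ to a tuple $S$ that generates $G$, and $w(S)$ agrees with $\theta(\omega)$ on $U$. So $w(S)\neq1$.
\end{proof}

\section{An example without compactly supported elements}\label{example}

\begin{prop}
There is a group $G<\Homeo^+(\R)$ of rank $2$ that acts minimally and contains $\F_2$, such that $\F_2$ is not a limit of $2$-markings of $G$.
\end{prop}

\begin{proof}
The group $\Gamma=\langle a,b\mid[a,b]^2\rangle$ is the fundamental group of a hyperbolic torus with one cone point of order $2$. As a cocompact Fuchsian group it contains $\F_2$ and acts minimally on the circle $\R/\Z$. Let $G$ be the group of all lifts of its elements to $\R$. Then $G$ acts minimally, contains $\F_2$, and is a central extension of $\Gamma$ by the integer translations.

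Let $\tilde a,\tilde b$ be lifts of $a,b$. The translation number of $[\tilde a,\tilde b]$ is congruent to $\frac12$ modulo $1$. It has absolute value at most $1$, because translation number is a conjugation invariant homogeneous quasimorphism of defect $1$. So $[\tilde a,\tilde b]^2$ is a translation by $\pm1$, and $G=\langle\tilde a,\tilde b\rangle$.

Pride \cite{Pride} proved that if $R$ is neither primitive nor a proper power and $n>1$, then all generating pairs of $\langle a,b\mid R^n\rangle$ are Nielsen equivalent. Nielsen moves preserve the commutator of a pair up to conjugacy and inversion. So every generating pair of $\Gamma$ has a commutator of order $2$. Hence every generating pair $(s,t)$ of $G$ satisfies $[[s,t]^2,s]=1$, and this relation does not hold in $\F_2$.
\end{proof}

\end{document}
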